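\documentclass[reqno,twoside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\fin}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hxi}{\hat{\xi}}
\newcommand{\hPi}{\hat{\Pi}}
\newcommand{\ha}{\hat{a}}
\newcommand{\had}{\hat{a}^\dagger{}}
\newcommand{\hn}{\hat{n}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large\bf On the spectrum of polynomial observables\\ for a finite number of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arbitrary Hermitian polynomials in the quadratures of one field mode are restricted to at most $N$ photons, and their spectra are studied as $N\to\infty$. Whenever the polynomial is essentially self-adjoint, these spectra converge to that of the full operator: no point is missed and no spurious eigenvalue survives. The same holds for every semibounded polynomial and its Friedrichs extension. Nothing is assumed about the degree or the leading terms. The reason is that the essential spectrum has no gaps; in particular, a one-mode polynomial observable that is unbounded in both directions has every real number in its spectrum. Explicit approximate eigenvectors show that each interior point of the essential spectrum is approached at the rate $O(1/\log N)$, and this rate cannot be improved. For two modes, convergence fails already in degree two.
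\end{abstract}

\section{Introduction}

Cutting off the photon number is an old device in quantum optics. Pegg and Barnett \cite{PB} used it to construct a Hermitian phase operator, and it underlies much of the numerical work on bosonic systems. One takes the projector $\hPi_N$ onto the span $\hil^N$ of the number states $\ket0,\ldots,\ket N$, diagonalizes the matrix $A_N=\hPi_NA\hPi_N$ on that space, and hopes that its eigenvalues approach the spectrum of $A$.

For the quadrature $\hxi=(\ha+\had)/\sqrt2$ this hope is justified. The eigenvalues of $\hxi_N$ are the zeros of a Hermite polynomial \cite{TW,PNA,ADKP}. Pisanty and Nahmad-Achar \cite{PNA} studied the corresponding approximate eigenvectors and showed that the set
\begin{equation}
\bigcap_{k=0}^\infty\overline{\bigcup_{N\ge k}\sigma(A_N)}
\label{limit}
\end{equation}
is the spectrum of the full operator when $A=\hxi$. They proposed this as a guide to the behaviour of other observables, but the argument relies on the Hermite polynomials.

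Recent work on nonlinear observables has concentrated on self-adjointness and dynamics. The truncated evolutions converge if $A$ is essentially self-adjoint on the states with finitely many photons, and if $A$ is bounded below they converge to the evolution of the Friedrichs extension \cite{wrongbox}. The operators $\ha^k+\had^k$ with $k\ge3$ have neither property \cite{FBL}, and their truncations oscillate with $N$ \cite{Ashhab}. Essential self-adjointness of a general one-mode polynomial can now be tested numerically \cite{FSBL}.

Convergence of the dynamics guarantees that no part of the spectrum is lost, but it does not exclude spurious eigenvalues. This effect, known as spectral pollution, can occur at any point of a gap in the essential spectrum, with $\pm\infty$ counted as spectral points when the operator is unbounded in those directions \cite{LS,BMT}. Gaps can be ruled out when the spectrum is accessible by other means, as for quadratic polynomials, for polynomials with a positive definite leading part, and for various tridiagonal families (see e.g.\ \cite{ST}). To our knowledge no result covers polynomials in general, whose leading part may vanish to any order in several directions of phase space.

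Here we prove the following theorem.

\begin{quote}\it
Let $A$ be a non-constant Hermitian polynomial in $\ha$ and $\had$, defined on the states with finitely many photons. Suppose that $A$ is essentially self-adjoint or semibounded, and let $A_\infty$ be its closure or its Friedrichs extension, respectively. Then:
\begin{enumerate}
\item[\rm(i)] Every point of $\sigma(A_\infty)$ is the limit of a sequence $\lambda_N\in\sigma(A_N)$, and the set \eqref{limit} equals $\sigma(A_\infty)$. Isolated eigenvalues are obtained with their correct multiplicities.
\item[\rm(ii)] The essential spectrum $\ess(A_\infty)$ is empty, a closed half-line, or $\RR$. It is $\RR$ exactly when $A$ is not semibounded.
\item[\rm(iii)] For each interior point $\lambda$ of $\ess(A_\infty)$ there are unit vectors $\psi_N\in\hil^N$ with
\[
\dist(\lambda,\sigma(A_N))\le\|(A-\lambda)\psi_N\|=O(1/\log N).
\]
\end{enumerate}
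\end{quote}

We first reduce the problem to a single interval of values of $\lambda$ (Section~\ref{truncated}), and attach to $A-\lambda$ a family of polynomials that describe its action at large photon number (Section~\ref{indicial}). If one of them changes sign, then either $\lambda$ has approximate eigenvectors or $A$ violates both of our alternative hypotheses (Section~\ref{approx}). If none does, $A-\lambda$ is a Hermitian square up to a sign and a compact error (Section~\ref{factor}). The theorem follows in Section~\ref{limitspec}. In Section~\ref{examples} we show that the rate in (iii) is sharp, that the hypothesis on $A$ cannot be dropped, and that the theorem fails for two modes.

Expansions at large photon number were applied to self-adjointness in \cite{FBL}, for three-term recurrences. The factorization in Section~\ref{factor} is modelled on the Fej\'er--Riesz theorem \cite{DR} and on the factorization of disconjugate differential operators \cite{Coppel}; sums of squares in the Weyl algebra itself were studied in \cite{Schmudgen}. Apart from textbook operator theory, the only result we use without proof is the existence of first-order factors of formal difference operators.

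\section{Truncated observables}
\label{truncated}

We identify a state with its sequence of number-basis components $\psi(n)$, and write $\fin=\bigcup_N\hil^N$ for the finitely supported sequences. Let $K$ be the field of formal Puiseux series $\sum_{j\ge j_0}f_jn^{-j/s}$, where the $f_j$ are complex and $s$ is any positive integer.

It costs nothing to work with a class larger than the polynomials. Let $\cA$ consist of the band matrices
\begin{equation}
(L\psi)(n)=\sum_{|k|\le r}c_k(n)\psi(n+k),\qquad \psi(n)=0\ \text{ for }n<0,
\label{band}
\end{equation}
for which each $c_k(n)$ has an asymptotic expansion in $K$ as $n\to\infty$. This class is closed under sums, products and Hermitian conjugation. It contains the shift $(S\psi)(n)=\psi(n+1)$, which is the Susskind--Glogower phase operator, and it contains $\ha=\sqrt{\hn+1}\,S$.

From now on $A$ is a Hermitian element of $\cA$ with domain $\fin$. Its adjoint is the same matrix, acting on all $\psi\in\ell^2$ for which $A\psi\in\ell^2$. We define two thresholds in $[-\infty,\infty]$,
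\begin{equation}
\lambda_-=\lim_{M\to\infty}\inf_\psi\langle\psi,A\psi\rangle,\qquad
\lambda_+=\lim_{M\to\infty}\sup_\psi\langle\psi,A\psi\rangle,
\label{thresholds}
\end{equation}
where $\psi$ runs over the unit vectors of $\fin$ with $\hPi_M\psi=0$. Both limits are monotone, and $\lambda_-\le\lambda_+$. Since $A-(1-\hPi_M)A(1-\hPi_M)$ has finitely many nonzero entries, $A$ is bounded below exactly when $\lambda_->-\infty$, and bounded above exactly when $\lambda_+<\infty$. The two definitions of $A_\infty$ agree whenever both apply.

Outside the thresholds the min--max principle \cite[Sections XIII.1--2]{RS} settles everything. Suppose that $\lambda_->-\infty$, so that $\fin$ is a form core for $A_\infty$. Then the $k$th smallest eigenvalue $\mu_k(N)$ of $A_N$ decreases, as $N\to\infty$, to the $k$th min--max value $\mu_k$ of $A_\infty$. Given $\lambda<\lambda_-$, choose $M$ for which the infimum in \eqref{thresholds} is at least $\lambda$. Every subspace of $\fin$ of dimension $M+2$ contains a unit vector with $\hPi_M\psi=0$, so $\mu_k(N)\ge\mu_k\ge\lambda$ for all $k\ge M+2$. Hence $A_\infty$ has no essential spectrum below $\lambda$, and only the first $M+1$ eigenvalues of $A_N$ can lie there. The same argument applies to $-A$ when $\lambda_+<\infty$.

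Thus \textit{outside $[\lambda_-,\lambda_+]$ the spectrum of $A_\infty$ is discrete, and the eigenvalues of $A_N$ converge to it with multiplicities and have no other accumulation points.} This much is standard. What has to be proved is that the spectrum fills the interval between the thresholds.

\section{Indicial polynomials}
\label{indicial}

Let $\cR$ be the ring of finite sums $\sum_kc_kS^k$ with $c_k\in K$ and $k\in\mathbb Z$, subject to $Sf(n)=f(n+1)S$. It carries the involution $f^*=\bar f$, $S^*=S^{-1}$. In a product the highest powers of $S$ add, and so do the lowest. Replacing the coefficients in \eqref{band} by their expansions gives a $*$-homomorphism $\cA\to\cR$, and we use the same letter for an operator and its image.

We shall test operators on slowly modulated waves. By a \textit{phase} we mean a finite sum $\theta(n)=\sum_\kappa\theta_\kappa n^\kappa$ with real coefficients and rational exponents $0<\kappa\le1$. The functions
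\[
\gamma_k(n)=e^{i(\theta(n+k)-\theta(n))}
\]
have expansions in $K$, and we abbreviate $\gamma=\gamma_1$.

Put $D=n\,\rmd/\rmd n$, and consider formal series $\sum_{j\ge0}n^{v-j/s}p_j(D)$ with polynomials $p_j$. They form a ring under the rule $Dn^c=n^c(D+c)$, with the involution $n^*=n$, $D^*=-1-D$. The derivative $\partial=n^{-1}D$ satisfies
\[
\partial^*=-\partial,\qquad \partial^m=n^{-m}D(D-1)\cdots(D-m+1),\qquad e^\partial f(n)=f(n+1)e^\partial .
\]
The substitution $S\mapsto\gamma e^\partial$ therefore defines a $*$-homomorphism $L\mapsto L_\theta$ from $\cR$ to this ring. It is the formal version of $e^{-i\theta}Le^{i\theta}$, and is given by
\begin{equation}
L_\theta=\sum_{m\ge0}\frac1{m!}\Big(\sum_kk^mc_k\gamma_k\Big)\partial^m=\sum_{j\ge0}n^{v-j/s}p_j(D).
\label{twist}
\end{equation}
If $L_\theta=0$, then all the sums in parentheses vanish, because the polynomials $D(D-1)\cdots(D-m+1)$ are linearly independent. By Vandermonde's determinant this forces $L=0$.

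For $L\ne0$ we may thus take $p_0\neq0$. We call $v_L=v$ the \textit{exponent} and $p_L=p_0$ the \textit{indicial polynomial} of $L$ at the phase $\theta$. The commutation rule gives
\begin{equation}
\begin{aligned}
v_{LM}&=v_L+v_M,\qquad & p_{LM}(\rho)&=p_L(\rho+v_M)\,p_M(\rho),\\
v_{L^*}&=v_L, & p_{L^*}(\rho)&=\overline{p_L(-1-v_L-\bar\rho)}.
\end{aligned}
\label{rules}
\end{equation}
If $H=H^*\neq0$, it follows that $p_H$ is real on the \textit{critical line}
\[
\re\rho=-\tfrac12(1+v_H),
\]
and that its zeros are symmetric about this line. We say that $H$ \textit{changes sign} at $\theta$ if $p_H$ takes both positive and negative values on the line; the element $H=0$ does not change sign.

Suppose that $H=T^*H'T\ne0$ with $H'$ Hermitian. For $\rho$ on the critical line of $H$, the point $\rho+v_T$ lies on that of $H'$, and \eqref{rules} gives
\begin{equation}
p_H(\rho)=|p_T(\rho)|^2\,p_{H'}(\rho+v_T).
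\label{congruence}
\end{equation}
In particular, if $H'$ changes sign then so does $H$.

The series \eqref{twist} also describes the actual operator. For $L\in\cA$ and a smooth function $w$ on $(0,\infty)$, one has $e^{-i\theta}Le^{i\theta}w=\sum_kc_k(n)\gamma_k(n)w(n+k)$ at all large $n$. Given $q\ge1$, choose $m$ so large that $c_k(n)n^{-m}=O(n^{v-q/s})$ for every $k$. Expand $w(n+k)$ by Taylor's formula with a remainder of order $m$, and insert the expansions of $c_k\gamma_k$. The result is
\begin{equation}
\big(e^{-i\theta}Le^{i\theta}w\big)(n)=\sum_{j<q}n^{v-j/s}\big(p_j(D)w\big)(n)
+O\Big(n^{v-q/s}\max_{l\le m}\sup_{|x-n|\le r}|D^lw(x)|\Big),
\label{action}
\end{equation}
with a constant independent of $w$.

Two examples may be helpful. For $H=\hxi-\lambda$ and $\theta=\frac\pi2n-\lambda\sqrt{2n}$ one finds $v_H=-\frac12$ and $p_H=i\sqrt2(\rho+\frac14)$; the zero reflects the familiar $n^{-1/4}$ decay of the Hermite functions. For $H=\ha^2+\had^2-\lambda$ and $\theta=\frac\pi4n$ one finds $v_H=0$ and $p_H=4i(\rho+\frac12)-\lambda$. Both operators change sign for every real $\lambda$.

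\section{Approximate eigenvectors}
\label{approx}

Suppose that $\lambda$ is real and that $H=A-\lambda$ changes sign at $\theta$. We write $v=v_H$ and $p=p_H$, and fix a real smooth function $\chi\ne0$ with compact support in $(\frac12,1)$. What happens depends on the sign of $v$.

If $v<0$, take $\psi(n)=e^{i\theta(n)}\chi(n/N)$, which belongs to $\hil^N$ and has $\|\psi\|^2$ of order $N$. By \eqref{action} with $q=1$, the vector $H\psi$ has $O(N)$ nonzero components, each of size $O(N^v)$. Therefore
\begin{equation}
\|H\psi\|=O(N^v)\,\|\psi\|.
\label{power}
\end{equation}
For the quadrature this gives a residual $O(N^{-1/2})$ at every real $\lambda$. The residual of the approximate eigenvectors in \cite{PNA}, by contrast, oscillates without tending to zero.

If $v\ge0$, we use a cutoff on the logarithmic scale. Put $\ell=\log N$ and, for $\rho$ on the critical line,
\begin{equation}
\psi(n)=e^{i\theta(n)}\,n^\rho\,\chi\Big(\frac{\log n}{\ell}\Big).
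\label{logstate}
\end{equation}
This vector is supported in $\sqrt N<n<N$. Each application of $D$ to the cutoff gains a factor $1/\ell$, and $n^{-1/s}=O(1/\ell)$ in this range. Hence \eqref{action} gives
\begin{equation}
(H\psi)(n)=e^{i\theta(n)}n^{\rho+v}\Big[p(\rho)\,\chi\Big(\frac{\log n}{\ell}\Big)+O(1/\ell)\Big]
\label{logaction}
\end{equation}
for $\sqrt N-r\le n\le N+r$, and all other components vanish.

When $v=0$ we have $\re\rho=-\frac12$, and we choose $\rho$ to be a zero of $p$. Then $\|\psi\|^2=\ell\int\chi^2+O(1)$ and $\|H\psi\|^2=O(1/\ell)$, so that
\begin{equation}
\|H\psi\|=O(1/\log N)\,\|\psi\|.
\label{lograte}
\end{equation}

When $v>0$ the situation is different. Since $2\re\rho+v=-1$, equation \eqref{logaction} gives
\[
\langle\psi,H\psi\rangle=p(\rho)\,\ell\int\chi^2+O(1),\qquad\text{while}\qquad
\|\psi\|^2=O\Big(\sum_{n>\sqrt N}n^{-1-v}\Big)\to0 .
\]
As $p(\rho)$ takes both signs, $A$ is bounded neither below nor above.

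In this case $A$ is not essentially self-adjoint either, because probability can reach infinite photon number. To see this, let $\rho$ be a zero of $p$ on the critical line, with multiplicity $m\ge1$, and write
\[
p(\rho+z)=\sum_{k\ge m}\pi_kz^k,\qquad \pi_m\ne0 .
\]
Put $t=\log n$. On functions of the form $n^cf(t)$, the operator $p_j(D)$ acts on $f$ as $p_j(c+\rmd/\rmd t)$. Thus $p(D)$ annihilates both $n^\rho$ and $n^\rho t^{m-1}$. Moreover, since $p\ne0$, the map $p(c+\rmd/\rmd t)$ sends the polynomials in $t$ onto themselves for every $c$. We can therefore choose polynomials $f_j$ and $\tilde f_j$ one after another so that, for
\[
w=n^\rho\Big(1+\sum_{0<j<q}n^{-j/s}f_j(t)\Big),\qquad
\tilde w=n^\rho\Big(t^{m-1}+\sum_{0<j<q}n^{-j/s}\tilde f_j(t)\Big),
\]
all the terms of order $n^{\rho+v-j/s}$ with $j<q$ cancel in \eqref{action}.

Let $\psi=e^{i\theta}w$ and $\tilde\psi=e^{i\theta}\tilde w$ for $n\ge1$, with zero component at $n=0$. Both are in $\ell^2$, since $\re\rho<-\frac12$. If $q$ is large enough, $H\psi$ and $H\tilde\psi$ are in $\ell^2$ as well. Both vectors thus lie in the domain of the adjoint of $A$.

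Now take a smooth $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $\eta_\ell(n)=\eta(\log n-\ell)$, with $\eta_\ell(0)=1$. Since $\eta_\ell\tilde\psi\in\fin$, we have
\begin{equation}
\Phi_\ell:=\langle\psi,H\eta_\ell\tilde\psi-\eta_\ell H\tilde\psi\rangle
=\langle H\psi,\eta_\ell\tilde\psi\rangle-\langle\psi,\eta_\ell H\tilde\psi\rangle
\longrightarrow\langle H\psi,\tilde\psi\rangle-\langle\psi,H\tilde\psi\rangle
\label{flux}
\end{equation}
as $\ell\to\infty$. Only the components with $e^\ell-r\le n\le e^{\ell+1}+r$ contribute to the first scalar product. By \eqref{action} with one term, the $n$th contribution is $n^{-1}\phi(\log n)+O(\ell^Cn^{-1-1/s})$ for some constant $C$, where
\[
\phi(t)=\sum_{k\ge m}\pi_k\frac{\rmd^k}{\rmd t^k}\big[\eta(t-\ell)\,t^{m-1}\big].
\]
The function $\phi$ vanishes outside $[\ell,\ell+1]$, and it and its derivative are $O(\ell^C)$. Replacing the sum by an integral gives
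\[
\Phi_\ell=\int_\ell^{\ell+1}\phi(t)\,\rmd t+o(1)=-(m-1)!\,\pi_m+o(1).
\]
The limit in \eqref{flux} is therefore nonzero. The adjoint of $A$ is not symmetric, so $A$ is not essentially self-adjoint.

Under either of our hypotheses, then, the case $v>0$ cannot occur, and \eqref{power} or \eqref{lograte} applies. We have shown that \textit{if $A$ is essentially self-adjoint or semibounded, and $A-\lambda$ changes sign at some phase, then for all large $N$ there is a unit vector $\psi_N$, supported in $\sqrt N<n<N$, with $\|(A-\lambda)\psi_N\|=O(1/\log N)$.}

\section{Factorization}
\label{factor}

We turn to the opposite case. Let $H=H^*\in\cR$ change sign at no phase, and let $r$ be the highest power of $S$ that it contains. Our aim is to write $H=\pm B^*B$.

We need one fact from the formal theory of difference equations, which goes back to Birkhoff \cite{Birkhoff}; see \cite{Praagman} or \cite[Chapter 6]{vdPS}. It states that \textit{every element of $\cR$ containing at least two different powers of $S$ has a right factor $S-\omega$ with $0\ne\omega\in K$.} We also use the elementary fact that division by $S-\omega$ on the right leaves a remainder in $K$. By taking adjoints, the same holds for division by $(S-\omega)^*$ on the left.

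Assume that $r\ge1$, and let $H=ZT$ with $T=S-\omega$. We first determine how far $H$ is from having $T^*$ as a left factor as well. Dividing, we write $Z=T^*X+f$ with $f\in K$, so that $H=T^*XT+fT$. The condition $H=H^*$ becomes
\[
T^*(X-X^*)T=T^*\bar f-fT .
\]
The right-hand side contains only $S^{-1}$, $1$ and $S$. Comparison of the highest and lowest powers shows that $X-X^*\in K$, so $X-X^*=ig$ with $g$ real. The coefficient of $S$ then gives $f=i\bar\omega g$, and the coefficient of $1$ gives
\begin{equation}
g(n-1)=|\omega(n)|^2g(n).
\label{geq}
\end{equation}
Averaging $H$ with $H^*$ and setting $H'=\frac12(X+X^*)$, we obtain
\begin{equation}
H=T^*H'T+G,\qquad G=\tfrac i2\big(\bar\omega gT-T^*g\omega\big).
\label{split}
\end{equation}
We claim that the right factor $T$ can be chosen so that $g=0$.

Suppose that a first choice gives $g\ne0$. Then \eqref{geq} implies $|\omega|^2=1+O(1/n)$. We can therefore write
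\[
\omega=e^{i\beta_0}\exp\Big(\sum_{j\ge1}\beta_jn^{-j/s}\Big),
\]
with $\beta_0$ real and $\beta_j$ purely imaginary for $0<j<s$. Since $(n+1)^\kappa-n^\kappa=\kappa n^{\kappa-1}+O(n^{\kappa-2})$, there is a phase $\theta$ for which $\omega=\gamma\,(1+\rho_0/n+\cdots)$ with some complex $\rho_0$. Here and below the dots stand for lower powers of $n$. At this phase
\[
T_\theta=\gamma\big(e^\partial-1-\rho_0/n-\cdots\big)=e^{i\beta_0}n^{-1}(D-\rho_0)+\cdots,
\]
and so, by \eqref{rules}, the polynomial $p_H$ has at least one zero.

Keep this phase, and let $\rho_1$ be a zero of $p_H$ with the smallest real part. The symmetry of the zeros gives
\begin{equation}
\re\rho_1\le-\tfrac12(1+v_H).
\label{leftmost}
\end{equation}
Since $p_H(\rho_1-j/s)\ne0$ for all $j\ge1$, the equation $H_\theta w=0$ can be solved term by term with a formal series $w=n^{\rho_1}(1+w_1n^{-1/s}+\cdots)$. We discard the first choice of $T$ and take instead
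\[
T=S-\omega,\qquad \omega=\gamma\,\frac{w(n+1)}{w(n)}=\gamma\,(1+\rho_1/n+\cdots)\in K .
\]
Then $T_\theta w=0$. The remainder of $H$ on division by $T$ annihilates $w$ and must vanish, so $T$ is again a right factor. Equations \eqref{geq} and \eqref{split} hold for it with a new $g$, and $p_T(\rho)=e^{i\beta_0}(\rho-\rho_1)$.

Suppose that this $g$ is also nonzero, with leading term $g_0n^d$. The terms of relative order $1/n$ in \eqref{geq} give $d=-2\re\rho_1$. The leading term of $(\bar\omega gT)_\theta$ is $g_0n^{d-1}(D-\rho_1)$. By \eqref{rules} and the value of $d$, that of its adjoint is the same with the opposite sign. Hence
\[
G_\theta=ig_0\,n^{d-1}(D-\rho_1)+\cdots,
\]
and $\rho_1$ lies on the critical line belonging to the exponent $d-1$.

Inequality \eqref{leftmost} now reads $v_H\le d-1$. Consequently $(T^*H'T)_\theta=H_\theta-G_\theta$ contains no power of $n$ above $n^{d-1}$. Its coefficient of $n^{d-1}$ either vanishes identically or, by \eqref{congruence}, vanishes to second order at $\rho_1$. In both cases the coefficient of $n^{d-1}$ in $H_\theta$ has a \textit{simple} zero at $\rho_1$. So $v_H=d-1$, and $p_H$ has a simple zero on its critical line. This means that $H$ changes sign, contrary to assumption, and the claim is proved.

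We thus have $H=T^*H'T$, where $H'$ is Hermitian with highest power $S^{r-1}$. By \eqref{congruence}, $H'$ changes sign at no phase. After $r$ such steps we reach a real element of $K$, and every real Puiseux series is plus or minus the square of a real one. It follows that \textit{a Hermitian element of $\cR$ that changes sign at no phase has the form}
\begin{equation}
H=\pm B^*B,\qquad B\in\cR .
\label{square}
\end{equation}

The series in $B$ need not converge, but this causes no difficulty. Let $H=A-\lambda$. Cutting the coefficients of $B$ after sufficiently many terms, we obtain an operator $B_0\in\cA$ for which $E=A-\lambda\mp B_0^\dagger B_0$ is a band matrix whose entries tend to zero. Then $\|(1-\hPi_M)E(1-\hPi_M)\|\to0$ as $M\to\infty$. By \eqref{thresholds}, the upper sign implies $\lambda\le\lambda_-$ and the lower sign implies $\lambda\ge\lambda_+$. In other words, \textit{for every $\lambda$ strictly between $\lambda_-$ and $\lambda_+$, the operator $A-\lambda$ changes sign at some phase.}

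\section{The limit spectrum}
\label{limitspec}

Let $A\in\cA$ be essentially self-adjoint or semibounded, and let $\lambda_-<\lambda<\lambda_+$. By Section~\ref{factor}, $A-\lambda$ changes sign at some phase, and Section~\ref{approx} supplies unit vectors $\psi_N\in\hil^N$ with
\begin{equation}
\dist(\lambda,\sigma(A_N))\le\|(A_N-\lambda)\psi_N\|\le\|(A-\lambda)\psi_N\|=O(1/\log N).
\label{distance}
\end{equation}
These vectors tend weakly to zero, because they are supported in $n>\sqrt N$. Weyl's criterion therefore gives $\lambda\in\ess(A_\infty)$.

The essential spectrum is closed, and so is the set of $\lambda$ with $\dist(\lambda,\sigma(A_N))\to0$. If $\lambda_-<\lambda_+$, both sets therefore contain the finite endpoints of the interval as well. If $\lambda_-=\lambda_+$ is finite, then $A-\lambda_-$ is compact, and the vectors $\ket N$ give the same conclusion. Combining this with Section~\ref{truncated}, we obtain
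\begin{equation}
\ess(A_\infty)=[\lambda_-,\lambda_+]\cap\RR .
\label{interval}
\end{equation}

Every point of this interval belongs to $\sigma(A_\infty)$ and is a limit of eigenvalues of $A_N$. Outside it, convergence with multiplicities was shown in Section~\ref{truncated}. This proves (i), and \eqref{distance} proves (iii), for the whole class $\cA$. An equivalent form of the convergence in (i) is that
\[
\dist(\lambda,\sigma(A_N))\longrightarrow\dist(\lambda,\sigma(A_\infty))
\]
uniformly for $\lambda$ in bounded sets. Since this holds along the full sequence, it is stronger than the equality of \eqref{limit} with $\sigma(A_\infty)$.

It remains to specialize \eqref{interval} to polynomials. The monomials $\had^j\ha^k$ that occupy a given diagonal have entries growing at the distinct rates $n^{(j+k)/2}$, so they cannot cancel. A non-constant polynomial is therefore unbounded, and at least one threshold is infinite. The set \eqref{interval} is then empty, a half-line or $\RR$. It is $\RR$ exactly when $\lambda_-=-\infty$ and $\lambda_+=\infty$, that is, when $A$ is not semibounded. This proves (ii) and completes the proof of the theorem.

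One consequence is that every essentially self-adjoint polynomial of odd degree has spectrum $\RR$, since its expectation values in coherent states are unbounded in both directions. Another is that no such observable, of any degree, has the spectrum $\mathbb Z$ of an angular momentum, or two bands separated by a gap.

The convergence does not depend on the number basis. Take any increasing sequence of finite-dimensional subspaces whose union is a core for $A_\infty$. Each spectral point has approximate eigenvectors in that union, so it is a limit of eigenvalues of the compressions. The min--max principle excludes spurious points outside the interval \eqref{interval}, and inside it there is no room for any.

The order of operations does matter, however. The matrix $A_N$ is obtained by substituting the truncated operators $\ha_N$ and $\ha_N^\dagger$ in the \textit{normally ordered} form of $A$. Other orderings can fail: $\ha_N\ha_N^\dagger$ annihilates $\ket N$ for every $N$, although $\ha\had\ge1$.

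\section{Squeezing and additional modes}
\label{examples}

In this section we show by examples that the theorem is sharp in several respects. Consider first $A=\ha^k+\had^k$, whose truncated spectra were explored numerically in \cite{Ashhab}. It splits into $k$ tridiagonal blocks, labelled by the residue $m$ of the photon number modulo $k$. Each has zero diagonal and off-diagonal entries
\[
b_j=\sqrt{(m+jk+1)\cdots(m+jk+k)},\qquad j\ge0 .
\]
If $2k$ divides $N+1$, every truncated block has even size and is invertible. The inverse is symmetric, and its only nonzero entries above the diagonal are
\[
\pm\frac{b_{i+1}b_{i+3}\cdots b_{j-2}}{b_ib_{i+2}\cdots b_{j-1}},\qquad i<j,\quad i\text{ even},\quad j\text{ odd}.
\]
Since $b_l^2/(b_{l-1}b_{l+1})=1+O(l^{-2})$, the square of such an entry is at most $C/(b_ib_{j-1})$, with $C$ depending only on $k$. The Hilbert--Schmidt norm of the inverse is therefore $O(\sum_{j\le N}1/b_j)$. As $b_j$ is of order $(j+1)^{k/2}$, there is a constant $c>0$ such that, for these values of $N$,
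\begin{equation}
\dist(0,\sigma(A_N))\ge
\begin{cases}
c/\sqrt N,&k=1,\\
c/\log N,&k=2,\\
c,&k\ge3 .
\end{cases}
\label{lower}
\end{equation}

The squeezing generator, $k=2$, is essentially self-adjoint with spectrum $\RR$. Thus the rate in (iii) cannot be improved, either for the eigenvalues or for the residuals. The case $k=1$ shows that \eqref{power} is sharp for the quadrature.

For even $N$, on the other hand, some block has odd size, and then $0\in\sigma(A_N)$. When $k\ge3$ the point $0$ therefore belongs to the set \eqref{limit} without being a limit of eigenvalues along the full sequence. This is the parity effect found in \cite{Ashhab}, and it shows that the hypothesis on $A$ cannot simply be omitted.

It is also essential to have a single mode. Let $h=\hn+\ha+\had$, a displaced oscillator with spectrum $\{-1,0,1,\ldots\}$, and consider the two-mode quadratic operator
\begin{equation}
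A=\hn_1+\ha_1+\ha_1^\dagger-2\hn_2 .
\label{twomode}
\end{equation}
It is the direct sum of the operators $h-2m$ with $m\ge0$, so it is essentially self-adjoint with spectrum $\mathbb Z$.

Write the largest eigenvalue of $h_M$ as $M+\delta_M$. In the reversed basis $j=M-n$, the matrix $J_M=h_M-M$ has diagonal entries $-j$ and off-diagonal entries $\sqrt{M-j}$. Its leading $2\times2$ block gives $\delta_M\ge\sqrt M-\frac12$, and the norm of its off-diagonal part gives $\delta_M\le2\sqrt M$.

Let $x$ be a real unit eigenvector of $J_{M+1}$ for $\delta_{M+1}$. Then $0\le\delta_{M+1}\le2\sqrt{M+1}-\sum_jjx_j^2$, so the components with $j>M/2$ have total weight $O(M^{-1/2})$. Enlarge $J_M$ by one diagonal entry $-(M+1)$, which does not change its largest eigenvalue. The enlarged matrix differs from $J_{M+1}$ only in the off-diagonal entries. The differences are at most $1$, and they are $O(M^{-1/2})$ for $j\le M/2$. Taking expectation values in $x$, we get
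\[
\delta_{M+1}\le\delta_M+O(M^{-1/2}).
\]

Now fix any real $\lambda$. For a large integer $u$, let $M$ be the first even index with $\delta_M\ge\lambda+2u$, and put $m=M/2+u$. Then $0\le m\le M$, and
\[
M+\delta_M-2m=\delta_M-2u\longrightarrow\lambda\qquad\text{as }u\to\infty .
\]
The left-hand side is an eigenvalue of \eqref{twomode} truncated to $n_1,n_2\le M$. It is also an eigenvalue of the truncation to $n_1+n_2\le M+m$. Hence \textit{for either way of cutting off the photon number, the set \eqref{limit} is all of $\RR$, although the true spectrum is $\mathbb Z$.}

Even a two-level atom is enough to produce a spurious eigenvalue, by a familiar mechanism. The Jaynes--Cummings coupling $\sigma_+\ha+\sigma_-\had+\sigma_z$ has the eigenvalues $-1$ and $\pm\sqrt{n+1}$ with $n\ge1$. Every truncation has in addition the eigenvalue $+1$, carried by the excited atom with $N$ photons.

\section{Conclusions}

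The convergence of truncated spectra, known for the field quadratures, holds for every one-mode polynomial that is essentially self-adjoint or semibounded. It holds equally for the band matrices in $\cA$, which include polynomials in the Susskind--Glogower operators. It rests on the absence of gaps in the essential spectrum: at each real $\lambda$, either $A-\lambda$ is a Hermitian square up to a sign and a compact error, or it has explicit approximate eigenvectors. The approach to the essential spectrum can be as slow as $1/\log N$, and at interior points it is never slower. For polynomials that are neither essentially self-adjoint nor semibounded the spectra need not converge, and we have not determined their subsequential limits in general.

\end{document}
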